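# Noise makes the optimal therapy unique: strong optimal controls for a stochastic phase-field tumour model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orrieri, Rocca and Scarpa proved that a stochastic Cahn–Hilliard tumour model has a relaxed optimal therapy. They asked whether optimal therapies exist in the strong formulation and whether they are unique. We answer both questions positively for the three-dimensional model with quartic potential, space-time white noise in the tumour equation and multiplicative noise in the nutrient equation. The value function is locally $C^{1,1}$, the optimal therapy is a locally Lipschitz function of the current state, and every minimizing sequence converges strongly to it. There is no restriction on the time horizon or on the size of the positive control costs, and the noise may be arbitrarily weak. Without noise, uniqueness fails. The main step is a dimension-free estimate that uses the symmetry of the Hessian of the value function in place of invertibility of the noise operator.

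## 1. Introduction

### 1.1 The problem

Let $D\subset\mathbb R^3$ be a smooth bounded domain and $Q=(0,T)\times D$. Let $\Delta$ be the Neumann Laplacian, $\Lambda=(1-\Delta)^{1/2}$ and $\psi(s)=\frac14(s^2-1)^2$. We write $\|\cdot\|_q$ for the $L^q(D)$ norm of a function or a pair of functions, and $\|\cdot\|=\|\cdot\|_2$.

The tumour phase $\varphi$ and the nutrient $\sigma$ solve

$$
\begin{aligned}
d\varphi&=\big[\Delta(-A\Delta\varphi+B\psi'(\varphi))+(\mathcal P\sigma-a-\alpha u)h(\varphi)\big]dt+\varepsilon\,dW_1,\\
d\sigma&=\big[\Delta\sigma-c\sigma h(\varphi)-b(\sigma-w)\big]dt+g(\sigma)\Lambda^{-m}dW_2+\sum_{j\ge1}g_j(\sigma)\,dW_3^j .
\end{aligned}\tag{1}
$$

Solutions are understood in the mild sense, with no-flux boundary conditions. The processes $W_1,W_2$ are cylindrical Wiener processes on $L^2(D)$, and the $W_3^j$ are real Brownian motions. They are independent, and $W$ denotes the whole family. The filtration satisfies the usual conditions and may be larger than the one generated by $W$.

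Fix $0\le w_-\le w_+\le1$. A *control* is a progressively measurable process $U=(u,w)$ with values in

$$\mathcal U=\{(u,w)\in L^2(D)^2:\ 0\le u\le1,\ w_-\le w\le w_+\}.$$

Here $u$ is a cytotoxic drug and $w$ an antiangiogenic therapy. For the state $X=(\varphi,\sigma)$ started from $x$ at time $t$, the cost is

$$
\begin{aligned}
J(t,x;U)=\frac12\mathbb E\Big[&\int_t^T\big(\beta_1\|\varphi-\varphi_Q\|^2+\beta_4\|u\|^2+\beta_5\|w\|^2\big)ds\\
&+\beta_2\|\varphi(T)-\varphi_T\|^2+\beta_3\int_D(\varphi(T)+1)\Big].
\end{aligned}
$$

The value function is $V(t,x)=\inf_UJ(t,x;U)$. The drift, the cost and the noise $\sum g_j(\sigma)dW_3^j$ are those of [12].

### 1.2 Previous results

Orrieri, Rocca and Scarpa [12] studied this control problem with $H^1$-valued noise in the tumour equation and no noise in the nutrient equation. They proved first-order necessary conditions and the existence of a *relaxed* optimal control, that is, an optimal control on another filtered probability space. They name space-time white noise as the natural perturbation, explain why their method forces them to remove the nutrient noise, and leave strong existence and uniqueness open. Results of the same type for a single stochastic Cahn–Hilliard equation are in [15, 16]. Recent work on richer stochastic tumour models, such as [14], concerns well-posedness.

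For general control problems in Hilbert spaces, de Feo, Święch and Wessels [6] prove $C^{1,1}$ regularity of the value function and construct strong optimal feedbacks. They allow degenerate noise, but need a sufficiently convex control cost or a convex structure. The backward SDE method [8] needs the control to enter through the noise operator. Semigroup methods need smoothing estimates, which are available mainly for additive or boundedly invertible noise; see [7]. In (1) the operator $g(\sigma)\Lambda^{-m}$ is compact and depends on the state, and a general control $w$ does not enter through it.

Deterministic tracking problems for nonlinear equations can have several minimizers [3, 13].

### 1.3 Results

We make three assumptions.

* **(H1)** The constants $A,B,\mathcal P,a,\alpha,b,c,\varepsilon$ are positive, $\frac34<m<1$, and $h\in C_b^3(\mathbb R;[0,1])$. The functions $g,g_j\in C^3([0,1])$ vanish at $0$ and $1$, with $g\ge0$ and $\sum_j\|g_j\|_{C^3}^2<\infty$.
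* **(H2)** $\beta_1,\beta_2,\beta_3\ge0$ and $\beta_4,\beta_5>0$. The targets $\varphi_Q\in L^2(Q)$ and $\varphi_T\in L^2(D)$ are deterministic.
* **(H3)** Either **(a)** $g(s)\ge g_*s(1-s)$ for some $g_*>0$, or **(b)** $w_-=w_+$.

In case (a) both therapies are optimized. In case (b) only $u$ is optimized and $g=0$ is allowed, which gives exactly the nutrient equation of [12].

Let $\mathcal C=C(\overline D)^2$. For $x=(\varphi,\sigma)\in\mathcal C$ with $0<\sigma<1$, put

$$\mathfrak r(x)=\max\{\|\varphi\|_\infty,\ \|1/\sigma\|_\infty,\ \|1/(1-\sigma)\|_\infty\},$$

and put $\mathfrak r(x)=\infty$ otherwise. The set $\mathcal O=\{\mathfrak r<\infty\}$ is open. For $M\geq2$ the sets $\mathcal O_M=\{\mathfrak r\le M\}$ are closed and convex.

**Theorem 1.** *Assume (H1)–(H3). On any stochastic basis, and for any initial state $x_0\in\mathcal O$, the following hold.*

1. *For each control, (1) has a unique continuous $\mathcal O$-valued solution. Moreover $\sup_U\mathbb E\sup_t\mathfrak r(X_t)^p<\infty$ for all $p<\infty$.*

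2. *$V$ does not depend on the basis. There is a Borel map $DV=(\pi,\rho):[0,T]\times\mathcal O\to L^2(D)^2$ such that, for all $t$ and all $x,x'\in\mathcal O_M$,*
$$
\begin{gathered}
|V(t,x')-V(t,x)-\langle DV(t,x),x'-x\rangle|\le C_M\|x'-x\|_4^2,\\
\|DV(t,x)\|\le C_M,\qquad\|DV(t,x)-DV(t,x')\|_{4/3}\le C_M\|x-x'\|_4 .
\end{gathered}\tag{2}
$$

3. *There is exactly one optimal control. It is adapted to the augmented filtration of $W$, and every minimizing sequence converges to it in $L^2(\Omega\times Q)^2$.*

4. *A control is optimal if and only if, almost everywhere,*
$$u_t=\Big[\frac{\alpha}{\beta_4}h(\varphi_t)\,\pi(t,X_t)\Big]_0^1,\qquad w_t=\Big[-\frac b{\beta_5}\rho(t,X_t)\Big]_{w_-}^{w_+},\tag{3}$$
*where the brackets denote pointwise truncation.*

In particular, every relaxed optimal control is strong, and the closed-loop system has a unique strong solution.

Some assumption on the noise is necessary. The next example satisfies all the hypotheses of [12].

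**Theorem 2.** *Let $\varepsilon=0$, $g=g_j=0$, $[w_-,w_+]=[0,1]$ and $x_0=(\frac14,\frac12)$. Let $h:\mathbb R\to[0,1]$ be smooth and nondecreasing, with $h(-1)=0$, $h(1)=1$ and $h=\frac12$ on $[0,\frac12]$. Let $\beta_1,\beta_4,\beta_5>0$ and $\beta_2=\beta_3=0$. For every sufficiently small $T$ there is a target $\varphi_Q\in C(\overline Q)$ with at least two optimal controls.*

We do not treat random targets, a free treatment time, or the optimization of $w$ when $g=0$.

### 1.4 The idea

Let $N=D^2V$ along an optimal trajectory. An upper bound on $N$ comes from freezing the control. A lower bound follows once $\int\|N\|_{\rm op}^2dt$ is controlled.

The martingale part of the adjoint process $DV(t,X_t)$ contains $N\mathsf g\mathsf L^{-1}$, where

$$\mathsf g=\operatorname{diag}(\varepsilon,g(\sigma)),\qquad \mathsf L=\operatorname{diag}(1,\Lambda^m).$$

A bound on this operator does not control $N$, because $\mathsf L$ is unbounded. Parabolic regularity, however, gives a bound on $\mathsf LN\mathsf g\mathsf L^{-1}$. This operator is similar to the *symmetric* operator $\mathsf g^{1/2}N\mathsf g^{1/2}$, so it does control $N$. No spatial regularity of $g(\sigma)$ is needed.

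In the proofs we take $A=B=1$. Other values change only constants.

## 2. Linear estimates

Let $(e_i)$ be an orthonormal basis of Neumann eigenfunctions, and let $H^s$ have norm $\|\Lambda^sf\|$. We write $L^pL^q$ and $L^pH^s$ for spaces in time and space.

We use the following standard parabolic estimates (see, e.g., [10]). The semigroups $e^{t\Delta}$ and $e^{-t\Delta^2}$ are strongly continuous on $C(\overline D)$. For $0<t\le T$, $1\le r\le q\le\infty$ and $i=0,1$,

$$
\begin{gathered}
\|e^{t\Delta}\|_{r\to q}\le Ct^{-\frac32(\frac1r-\frac1q)},\qquad
\|\Delta^ie^{-t\Delta^2}\|_{r\to q}\le Ct^{-\frac i2-\frac34(\frac1r-\frac1q)},\\
\|\nabla\Delta e^{-t\Delta^2}\|_{3\to3}\le Ct^{-3/4}.
\end{gathered}\tag{4}
$$

Replacing the target space $L^\infty$ by $C^\delta(\overline D)$, $0<\delta<1$, costs at most a factor $Ct^{-\delta/2}$.

The heat kernel $p_t$ has a Gaussian upper bound. Hence the kernel $G=\Gamma(m)^{-1}\int_0^\infty s^{m-1}e^{-s}p_s\,ds$ of $\Lambda^{-2m}$ satisfies

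$$0\le G(y,y')\le C|y-y'|^{2m-3},\qquad \int_Dp_t(y,y')G(y',y'')\,dy'\le Ct^{m-3/2}.$$

Since $m>\frac34$, the function $|y|^{4m-6}$ is locally integrable. Schur's test therefore gives, for multiplication by $f$,

$$\|\Lambda^{-m}f\Lambda^{-m}\|_{\rm HS}^2=\iint f(y)f(y')G(y,y')^2\,dy\,dy'\le C\|f\|^2.\tag{5}$$

Using $2|f(y')f(y'')|\le f(y')^2+f(y'')^2$, we also get

$$
\begin{aligned}
\sum_i\big|e^{t\Delta}(f\Lambda^{-m}e_i)(y)\big|^2&=\iint p_t(y,y')p_t(y,y'')f(y')f(y'')G(y',y'')\,dy'dy''\\
&\le Ct^{m-3/2}\,e^{t\Delta}(f^2)(y).
\end{aligned}\tag{6}
$$

**Lemma 3.** *For progressive $f,f_j$, put $\mathbf f=(f^2+\sum_jf_j^2)^{1/2}$ and*

$$I(s)=\int_0^se^{(s-r)\Delta}\Big(f\Lambda^{-m}dW_2+\sum_jf_j\,dW_3^j\Big).$$

*There is $\delta>0$ such that, for all large $p$ and all $t\le T$,*

$$\mathbb E\sup_{s\le t}\|I(s)\|_4^p\le C\,\mathbb E\int_0^t\|\mathbf f\|_4^p\,ds,\qquad
\mathbb E\sup_{s\le t}\|I(s)\|_{C^\delta}^p\le C\,\mathbb E\int_0^t\|\mathbf f\|_\infty^p\,ds.$$

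*When the right side is finite, $I$ has continuous paths in the corresponding space. The process $Z(s)=\varepsilon\int_0^se^{-(s-r)\Delta^2}dW_1$ is a Gaussian element of $C([0,T];C^\delta(\overline D))$.*

*Proof.* By (6) and $|e^{t\Delta}f_j|^2\le e^{t\Delta}f_j^2$, the square function of the integrand has $L^q$ norm at most $C(s-r)^{(m-3/2)/2}\|\mathbf f(r)\|_q$ for $2\le q<\infty$.

Let $Y(s)$ be the same stochastic integral with the extra factor $(s-r)^{-1/8}$. Since $\frac14+\frac32-m<1$, Burkholder's inequality in $L^q$ [1] and Young's inequality give $\mathbb E\int_0^t\|Y\|_q^p\le C\mathbb E\int_0^t\|\mathbf f\|_q^p$. The factorization formula [5] reads

$$I(s)=\text{const}\cdot\int_0^s(s-r)^{-7/8}e^{(s-r)\Delta}Y(r)\,dr.$$

Apply (4) and Hölder's inequality, first with $q=4$ and then with $q$ large. For $Z$, the square function is at most $C(s-r)^{-3/8}$ by (4), and the same argument works with $\frac1{16}$ in place of $\frac18$. ∎

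## 3. The state equation

For $R\ge3$ choose smooth nondecreasing functions $\chi_R,\vartheta_R$ on $\mathbb R$ whose first derivatives are compactly supported and at most $1$, such that:

* $\chi_R(s)=s$ for $|s|\le R$, $|\chi_R|\le2R$ and $|\chi_R''|\le C/R$;
* $\vartheta_R(s)=s$ on $[\frac1R,1-\frac1R]$, $\frac1{2R}\le\vartheta_R\le1-\frac1{2R}$ and $|\vartheta_R''|\le CR$.

In (1), replace $\psi'(\varphi)$ by $\psi'(\chi_R(\varphi))$, and replace $\sigma$ by $\vartheta_R(\sigma)$ in the reaction and noise terms. All nonlinear functions are then bounded and Lipschitz. By (4), Lemma 3 and Picard iteration, the truncated system has a unique continuous $\mathcal C$-valued solution $X^R$. It solves (1) up to the time

$$\tau_R=\inf\{s:\mathfrak r(X_s^R)\ge R\}.$$

For a path $X=(\varphi,\sigma)$ in $C([t,T];\mathcal C)$, define

$$\mathfrak R(X)=\min\Big\{R,\ \sup_s\mathfrak r(X_s)\Big\},\qquad\mathfrak I(X)=\int_t^T\|\chi_R(\varphi_s)\|^2ds .$$

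For fixed $R$, both are bounded Lipschitz functions of the path.

**Proposition 4.** *There is $\kappa>0$ such that, uniformly in $R$, $t$, $U$ and $x\in\mathcal O_M$,*

$$\mathbb E\,\mathfrak R(X^R)^p\le C_{M,p}\quad(p<\infty),\qquad \mathbb E\,e^{\kappa\mathfrak I(X^R)}\le C_M.\tag{7}$$

The Cahn–Hilliard equation with white noise goes back to [2, 4]. We prove the uniform bounds that we need in full.

*Proof.* We may take $t=0$.

**Step 1: the exponential moment.** Let $\zeta$ be the sum of the terms in the mild formula for $\varphi$ that come from the initial datum, the bounded source and the noise. Then

$$L:=2+\|\zeta\|_{L^\infty(Q)}\le C(M+\|Z\|_{L^\infty(Q)}).$$

Write $\chi=\chi_R(\varphi)$. The function $\xi=\varphi-\zeta$ is bounded, has mean zero, belongs to $L^2H^2\cap H^1H^{-2}$, and solves

$$\partial_s\xi+\Delta^2\xi=\Delta\psi'(\chi),\qquad\xi(0)=0.$$

Since $\psi'(\chi)(\varphi-\chi)\ge0$, we have $\psi'(\chi)\xi\ge\psi'(\chi)(\chi-\zeta)\ge\frac12\chi^4-CL^4$. Testing with $(-\Delta)^{-1}\xi$ gives $\int_Q\chi^4\le CL^4$. Thus $\mathfrak I\le CL^2$, and Fernique's theorem gives the second bound in (7).

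**Step 2: the supremum of $\varphi$.** We work pathwise on $[0,\tau_R\wedge T]$, where $\chi=\varphi$. In this step, $\lesssim$ allows a factor that is a fixed polynomial in $L$.

Write $\psi'(\varphi)=\xi^3+r$, so that $|r|\lesssim1+\xi^2$. Step 1 gives $\|r\|_{L^2L^2}\lesssim1$. Testing with $\xi$, and using $\langle\Delta\xi^3,\xi\rangle=-\frac34\|\nabla\xi^2\|^2$, we obtain

$$\|\xi\|_{L^\infty L^2}+\|\xi\|_{L^2H^2}+\|\xi^2\|_{L^2H^1}\lesssim1.\tag{8}$$

Hence $\|r\|_{L^\infty L^1}+\|r\|_{L^2L^6}\lesssim1$. Since $\|r\|_3\le\|r\|_1^{1/5}\|r\|_6^{4/5}$, it follows that $\|r\|_{L^{5/2}L^3}\lesssim1$.

Put $S=1+\|\xi\|_{L^\infty L^6}<\infty$. Then $\|r\|_{L^\infty L^3}\lesssim S^2$, and so

$$\|r\|_{L^pL^3}\lesssim S^{2-5/p}\qquad(p\ge\tfrac52).$$

Let $\theta$ solve $\partial_s\theta+\Delta^2\theta=\Delta r$ with $\theta(0)=0$. Then $\|\theta\|_{L^2H^2}\lesssim1$. Apply (4) and Hölder's inequality in time, first with the kernel $s^{-3/4}$ and $p=\frac92$, then with the kernel $s^{-5/8}$ and $p=3$. This gives

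$$\|\theta\|_{L^\infty L^\infty}+\|\nabla\theta\|_{L^\infty L^3}\lesssim S^{8/9},\qquad\|\theta\|_{L^\infty L^6}\lesssim S^{1/3}.\tag{9}$$

The bounded, mean-zero function $\hat\xi=\xi-\theta$ solves $\partial_s\hat\xi+\Delta^2\hat\xi=\Delta\xi^3$ with $\hat\xi(0)=0$. Since $\xi^3\in L^2H^1$, it belongs to $L^2H^3\cap H^1H^{-1}$. Testing with $\mu=-\Delta\hat\xi+\hat\xi^3$ gives

$$\frac d{ds}\Big(\frac12\|\nabla\hat\xi\|^2+\frac14\|\hat\xi\|_4^4\Big)=-\langle\nabla\mu,\nabla(\mu+\xi^3-\hat\xi^3)\rangle\le\frac14\|\nabla(\xi^3-\hat\xi^3)\|^2 .$$

Now $\xi^3-\hat\xi^3=3\xi^2\theta-3\xi\theta^2+\theta^3$, so

$$|\nabla(\xi^3-\hat\xi^3)|\le C\big(|\theta||\nabla\xi^2|+\xi^2|\nabla\theta|+\theta^2(|\nabla\xi|+|\nabla\theta|)\big).$$

The functions $\xi^2$, $\nabla\xi$ and $\nabla\theta$ have $L^2L^6$ norms $\lesssim1$. By (8) and (9), the right side therefore has $L^2L^2$ norm $\lesssim S^{8/9}$. Consequently

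$$S\le1+C\|\nabla\hat\xi\|_{L^\infty L^2}+\|\theta\|_{L^\infty L^6}\lesssim S^{8/9},$$

and $S\lesssim1$. Thus $\|\psi'(\varphi)\|_{L^\infty L^2}\lesssim1$. Since $\|\Delta e^{-s\Delta^2}\|_{2\to\infty}\le Cs^{-7/8}$, we conclude that $\sup_{s\le\tau_R\wedge T}\|\varphi\|_\infty\lesssim1$. All moments of $L$ are finite.

**Step 3: the nutrient stays away from $0$ and $1$.** We use Mueller's stopping-time argument [11]. Up to $\tau_R$, each of $\sigma$ and $1-\sigma$ solves a linear equation

$$d\varsigma=(\Delta\varsigma+\mathsf k\varsigma+f)ds+\varsigma\Big(\mathsf k_0\Lambda^{-m}dW_2+\sum_{j\ge1}\mathsf k_j\,dW_3^j\Big),$$

with $0\le f\le C$ and $|\mathsf k|+\sum_{j\ge0}\mathsf k_j^2\le C$. Indeed, $g$ and $g_j$ vanish at $0$ and $1$, and we may take $f=bw$ and $f=b(1-w)+c\sigma h(\varphi)$, respectively. Set all coefficients to zero after $\tau_R\wedge T$.

Such an equation preserves nonnegativity. If only finitely many modes of $W_2$ are kept, this follows from Itô's formula for the squared norm of the negative part and Gronwall's lemma, as in [12, §3.1]. These approximate solutions converge in $L^2(\Omega\times D)$ at each time, by (6), dominated convergence and the singular Gronwall lemma.

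Let $T_i$ be the first time at which $\min\varsigma\le2^{-i}/M$. After $T_i$, linearity and positivity give $\varsigma\ge2^{-i}M^{-1}\varsigma'$, where $\varsigma'$ solves the equation with $f=0$ and $\varsigma'(T_i)=1$. For a fixed large $p$ and $\delta\le T$, Lemma 3 and Gronwall's lemma give, on $\{T_i<\infty\}$,

$$\mathbb E\Big[\sup_{s\le\delta}\|\varsigma'(T_i+s)-1\|_\infty^p\,\Big|\,\mathcal F_{T_i}\Big]\le C\delta.$$

Hence $\mathbb P(T_{i+1}-T_i\le\delta\mid\mathcal F_{T_i})\le C\delta$. If $T_{2l}\le T$, at least $l$ of the first $2l$ gaps are at most $T/l$. Therefore

$$\mathbb P(T_{2l}\le T)\le4^l(CT/l)^l.$$

This decays faster than any exponential, so all moments of $\sup_Q1/\varsigma$ are bounded. Together with Step 2, this proves (7). ∎

By local uniqueness, $X^{R'}=X^R$ up to $\tau_R$ whenever $R'\geq R$. By (7), $\mathbb P(\tau_R\le T)\to0$. Patching these solutions together proves **part 1 of Theorem 1**.

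## 4. Finite-dimensional approximation

Let $\Pi=\Pi_n$ be the orthogonal projection onto an initial finite set of eigenfunctions, including the constants. Choose it so large that

$$K=K_n:=\Pi_ne^{\Delta/n}$$

satisfies $\|K-e^{\Delta/n}\|_{1\to\infty}\le1/n$. Then $K$ is self-adjoint, commutes with $\Delta$, preserves means, and satisfies $0\le K\le1$ on $L^2$. The operators $K_n$ are uniformly bounded on each $L^q$, and they converge strongly to the identity on $C(\overline D)$.

Put $\mathcal A=\operatorname{diag}(\Delta^2,-\Delta)$ and

$$
\begin{aligned}
F(x,U)&=\big(\Delta\psi'(\chi_R(\varphi))+(\mathcal P\vartheta_R(\sigma)-a-\alpha u)h(\varphi),\ \ bw-(b+ch(\varphi))\vartheta_R(\sigma)\big),\\
\Sigma(x)\,dW&=\Big(\varepsilon\,dW_1,\ \ \big(g(\vartheta_R(\sigma))+\tfrac1n\big)\Lambda^{-m}dW_2+\sum_jg_j(\vartheta_R(\sigma))\,dW_3^j\Big).
\end{aligned}
$$

Thus $F(x,U)=F(x,0)+\mathcal B(x)U$, where $\mathcal B(x)=\operatorname{diag}(-\alpha h(\varphi),b)$. Let $X^{R,n}$ solve

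$$dX=\big(-\mathcal AX+F(KX,U)\big)ds+\Sigma(KX)\,dW,\qquad X_t=x.\tag{10}$$

The projection $\Pi X$ solves a closed finite-dimensional SDE.

Define $J_R$ by replacing $\varphi$ with $\chi_R(\varphi^R)$ in $J$. Define $J_{R,n}$ by replacing $\varphi$ with $\chi_R(K\varphi^{R,n})$ and $\varphi_Q$ with $\varphi_Q^n$, where $\varphi_Q^n$ is smooth and $\varphi_Q^n\to\varphi_Q$ in $L^2(Q)$. We write

$$J_{R,n}=\mathbb E\Big[\int_t^T\Big(\ell(s,X_s)+\frac12|U_s|_\beta^2\Big)ds+\ell_T(X_T)\Big],\qquad|U|_\beta^2=\beta_4\|u\|^2+\beta_5\|w\|^2 .$$

Let $V_R$ and $V_{R,n}$ be the corresponding value functions.

**Lemma 5.** *For fixed $R$, both $X^{R,n}$ and $KX^{R,n}$ converge to $X^R$ in $L^p(\Omega;C([t,T];\mathcal C))$, uniformly in $t$, $U$ and $x$ in compact subsets of $\mathcal C$. For $x\in\mathcal O$,*

$$\lim_{n\to\infty}\sup_U|J_{R,n}-J_R|=0,\qquad\lim_{R\to\infty}\sup_U|J_R-J|=0.\tag{11}$$

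*Proof.* By (4), Lemma 3 and Gronwall's lemma, both distances are at most

$$C_R\big(n^{-1}+\|(K-1)X^R\|_{L^p(\Omega;C([t,T];\mathcal C))}\big).$$

The process $X^R_s-e^{-(s-t)\mathcal A}x$ is bounded in $L^p(\Omega;L^\infty C^\delta)$, uniformly in $t,x,U$. Also, $K$ commutes with the semigroup, and $K\to1$ uniformly on compact subsets of $\mathcal C$. This gives the convergence of the states and the first limit in (11).

The random costs in $J_R$ and $J$ agree unless $\sup_s\mathfrak r(X_s)\ge R$. On that event both are bounded in absolute value by $C\sup_s\mathfrak r(X_s)^2$. The second limit therefore follows from part 1 of Theorem 1. ∎

For $z\in L^2(D)^2$ and $U\in\mathcal U$, define

$$\mathsf H(z)=\min_{U'\in\mathcal U}\Big\{\langle z,U'\rangle+\frac12|U'|_\beta^2\Big\},\qquad\mathsf G(z,U)=\langle z,U\rangle+\frac12|U|_\beta^2-\mathsf H(z).$$

The minimizer is

$$\mathsf u(z)=\big([-z_1/\beta_4]_0^1,\ [-z_2/\beta_5]_{w_-}^{w_+}\big).$$

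It is Lipschitz, and $D\mathsf H=\mathsf u$. Put $z^\circ=z$ in case (a) and $z^\circ=(z_1,0)$ in case (b). With $\beta=\min(\beta_4,\beta_5)$, strong convexity and the Lipschitz bound on $D\mathsf H$ give

$$\mathsf G(z,U)\ge\frac\beta2\|U-\mathsf u(z)\|^2,\qquad\mathsf G(z',\mathsf u(z))\le\frac1{2\beta}\|(z'-z)^\circ\|^2.\tag{12}$$

For functions of $\Pi x$, consider the Bellman equation

$$
\begin{aligned}
\partial_sv+\frac12\operatorname{Tr}\big(\Sigma\Sigma^*(Kx)D^2v\big)&+\langle-\mathcal Ax+F(Kx,0),Dv\rangle\\
&+\mathsf H(\mathcal B(Kx)Dv)+\ell=0,\qquad v(T)=\ell_T .
\end{aligned}\tag{13}
$$

This is a finite-dimensional, uniformly parabolic, semilinear equation. To check ellipticity, note that if $\tilde g\ge1/n$ and $f=\Pi f$, then $\langle\Lambda^{-m}(\tilde gf),\Lambda^mf\rangle\ge\|f\|^2/n$.

The change of variables $\Pi x\mapsto e^{s\mathcal A}\Pi x$ removes the linear drift. The remaining coefficients and the terminal datum are $C_b^3$ in space. Classical theory [9, Ch. V, §8] gives a solution $v$ such that $v,Dv,D^2v$ are bounded and locally Hölder continuous. Since $D\mathsf H$ is Lipschitz, interior Schauder estimates for difference quotients give $Dv\in C^{1,2}$ for $s<T$. These facts will be used only qualitatively.

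Put $z(s,x)=\mathcal B(Kx)Dv(s,x)$. By Itô's formula, every control satisfies

$$J_{R,n}(t,x;U)=v(t,x)+\mathbb E\int_t^T\mathsf G(z(s,X_s),U_s)\,ds.\tag{14}$$

The feedback $\mathsf u(z(s,x))$ is Lipschitz in $\Pi x$, so it defines an optimal control adapted to $W$. Thus $v=V_{R,n}$ on every stochastic basis. By (11), $V=\lim_R\lim_nV_{R,n}$ does not depend on the basis either.

**Convention for Sections 5 and 6.** Fix $M$, $R$ and a compact set $\mathcal K\subset\mathcal O_M$. Let $X$ solve (10) with $x\in\mathcal K$, and write $\mathfrak R=\mathfrak R(KX)$ and $\mathfrak I=\mathfrak I(KX)$. By Lemma 5, for $n\ge n_0(R,\mathcal K)$ these variables satisfy (7), with the constants increased by $1$, for the finitely many exponents used below. We consider only such $n$. *Constants $C$ may depend on $M$ and on exponents, but not on $R,\mathcal K,n,t,x$ or $U$.*

The choice of the cut-offs gives

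$$|\chi_R(K\varphi)|+|\vartheta_R''(K\sigma)|\le C\mathfrak R,\qquad\frac1{2\mathfrak R}\le\vartheta_R(K\sigma)\le1-\frac1{2\mathfrak R}.\tag{15}$$

## 5. The linearized equation

For $k\in\mathcal C$ and progressive forcing terms $\Phi,\Psi$, consider

$$d\eta=\big(-\mathcal A\eta+D_xF(KX,U)K\eta+\Phi\big)ds+\big(D\Sigma(KX)K\eta+\Psi\big)dW,\qquad\eta_t=k.\tag{16}$$

We measure the data by

$$\mathsf d^2=\|\Phi_1\|_{H^{-2}}^2+\|\Phi_2\|^2+\|\mathsf L^{-1}\Psi\|_{\rm HS}^2,\qquad\mathcal D^2=\|k\|^2+\int_t^T\mathsf d^2ds,$$

and assume that $\mathcal D$ has all moments. The projection $\Pi\eta$ solves a finite-dimensional linear SDE, and $\eta$ is then given by the mild formula.

**Lemma 6.** *For $1\le p<p'<\infty$,*

$$\Big\|\sup_s\|\eta_1\|\Big\|_{L^p(\Omega)}\le C\|\mathcal D\|_{L^{p'}(\Omega)}.\tag{17}$$

*If $\Phi=0$ and $\Psi=0$, then also*

$$\Big\|\sup_s\|\eta\|_4\Big\|_{L^p(\Omega)}\le C\|k\|_4.\tag{18}$$

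*Proof.* Put $f=K\eta_1$, and let $\bar f$ be its mean. The term $D_xF\,K\eta$ is the sum of $(\Delta(\varpi f),0)$ and a uniformly bounded matrix times $K\eta$, where

$$\varpi=(\psi'\circ\chi_R)'(K\varphi),\qquad-1\le\varpi\le3\chi_R(K\varphi)^2.$$

The term $D\Sigma\,K\eta$ has only a second component. By (5), $\|\mathsf L^{-1}D\Sigma\,K\eta\|_{\rm HS}\le C\|\eta_2\|$.

Let $\mathcal N=(-\Delta)^{-1}$ on mean-zero functions, with $\mathcal N1=0$. For $\lambda\ge1$ put

$$Y=\langle\mathcal NK\eta_1,\eta_1\rangle+\lambda\bar f^2+\|\eta_2\|_{H^{-m}}^2,\qquad\mathsf e=\|f\|^2+\|\eta_2\|^2 .$$

In Itô's formula for $Y$, the operator $\mathcal A$ contributes

$$-2\|\nabla K^{1/2}\eta_1\|^2-2\|\nabla\Lambda^{-m}\eta_2\|^2.$$

Since $1+\varpi\ge0$ and $f(f-\bar f)\ge-\bar f^2/4$, the potential contributes

$$-2\int_D\varpi f(f-\bar f)\le2\|f\|^2+\frac12\bar f^2\int_D(1+\varpi)\le C\mathsf e+\frac2\lambda\|\chi_R(K\varphi)\|^2\,Y.$$

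All other drift terms, including the Itô corrections, are at most $C_\lambda(\mathsf e+\mathsf d^2)$. Since $0\le K\le1$ and $m<1$, for every $\delta>0$ we have

$$\mathsf e\le\delta\big(\|\nabla K^{1/2}\eta_1\|^2+\|\nabla\Lambda^{-m}\eta_2\|^2\big)+C_\delta Y.$$

Hence, for every $\nu\ge1$,

$$dY+\nu\mathsf e\,ds\le Y\,d\Theta+C_\lambda\mathsf d^2ds+d\mathcal M,\qquad\Theta_s=\int_t^s\Big(C_{\lambda,\nu}+\frac2\lambda\|\chi_R(K\varphi)\|^2\Big)dr .$$

Here $\mathcal M$ is a local martingale with $d\langle\mathcal M\rangle\le C_\lambda Y(\mathsf e+\mathsf d^2)ds$.

Put $Y^*=\sup_se^{-\Theta}Y$ and $E^*=\int_t^Te^{-\Theta}\mathsf e\,ds$. The Burkholder–Davis–Gundy inequality gives

$$\mathbb E(Y^*+\nu E^*)^{p'/2}\le C_{\lambda,p'}\Big(\mathbb E\mathcal D^{p'}+\mathbb E\big[Y^*(E^*+\mathcal D^2)\big]^{p'/4}\Big).$$

The constant does not depend on $\nu$, and $Y^*E^*\le\nu^{-1}(Y^*+\nu E^*)^2$. After localization, a large choice of $\nu$ and Young's inequality give $\mathbb E(E^*)^{p'/2}\le C\mathbb E\mathcal D^{p'}$.

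By (7), any prescribed moment of $e^{\Theta_T}$ is bounded if $\lambda$ was chosen large enough. Hölder's inequality therefore gives, for a fixed $p''\in(p,p')$,

$$\Big\|\Big(\int_t^T\mathsf e\,ds\Big)^{1/2}\Big\|_{L^{p''}(\Omega)}\le C\|\mathcal D\|_{L^{p'}(\Omega)}.\tag{19}$$

The first component satisfies $d\eta_1+\Delta^2\eta_1ds=\tilde\Phi\,ds+\Psi_1dW$, with

$$\|\tilde\Phi\|_{L^2H^{-2}}\le C\mathfrak R^2\Big(\int_t^T\mathsf e\,ds\Big)^{1/2}+\mathcal D.$$

The $L^2$ energy estimate for this constant-coefficient equation, together with (7) and (19), gives (17).

Now let $\Phi=0$ and $\Psi=0$. By (4), $\|\Delta e^{-s\Delta^2}\|_{2\to4}\le Cs^{-11/16}$ is integrable and $\|e^{-s\Delta^2}\|_{2\to4}\le Cs^{-3/16}$ is square integrable. So

$$\sup_s\|\eta_1\|_4\le C\Big(\|k\|_4+\mathfrak R^2\sup_s\|\eta_1\|+\Big(\int_t^T\mathsf e\,ds\Big)^{1/2}\Big).$$

This proves (18) for $\eta_1$. For large $p$, Lemma 3 gives

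$$\mathbb E\sup_{r\le s}\|\eta_2\|_4^p\le C\|k\|_4^p+C\,\mathbb E\int_t^s\|\eta\|_4^p\,dr,$$

and Gronwall's lemma completes the proof. ∎

## 6. The dimension-free Hessian estimate

**Lemma 7.** *Let $N,S,L$ be operators on a finite-dimensional Euclidean space. Suppose that $N$ and $S$ are symmetric, $S\ge\gamma>0$, and $L$ is invertible. Then*

$$\gamma\|N\|_{\rm op}\le\|LNSL^{-1}\|_{\rm op}.$$

*Proof.* The operator $LNSL^{-1}$ is similar to the symmetric operator $S^{1/2}NS^{1/2}$. Its spectral radius is therefore $\|S^{1/2}NS^{1/2}\|_{\rm op}$, which is at least $\gamma\|N\|_{\rm op}$. ∎

**Proposition 8.** *For $n\ge n_0(R,\mathcal K)$, the function $v=V_{R,n}$ satisfies*

$$\|Dv(t,x)\|\le C_M,\qquad|D^2v(t,x)[k,k]|\le C_M\|k\|_4^2$$

*for all $t\in[0,T]$, $x\in\mathcal K$ and $k\in\mathcal C$.*

*Proof.* Let $X$ be the optimal trajectory from $(t,x)$, with control $U_s=\mathsf u(z(s,X_s))$. Put

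$$P_s=Dv(s,X_s),\qquad N_s=D^2v(s,X_s),\qquad\Xi_s=N_s\Sigma(KX_s).$$

The operator $N_s$ is symmetric and $N_s=\Pi N_s\Pi$.

**Step 1: duality.** Differentiate (13) in a fixed direction $k$, use $D\mathsf H=\mathsf u$, and apply Itô's formula. This gives the adjoint equation

$$d\langle P,k\rangle=-\big[\langle P,-\mathcal Ak+D_xF\,Kk\rangle+\langle\Xi,D\Sigma\,Kk\rangle_{\rm HS}+\langle D\ell,k\rangle\big]ds+\langle k,\Xi\,dW\rangle .$$

For a solution $\eta$ of (16), define

$$\mathcal J(\eta)=\mathbb E\Big[\int_t^T\langle D\ell(s,X_s),\eta_s\rangle ds+\langle D\ell_T(X_T),\eta_T\rangle\Big].$$

The finite-dimensional product rule for $\langle P,\Pi\eta\rangle$ yields

$$\mathcal J(\eta)=\langle Dv(t,x),k\rangle+\mathbb E\int_t^T\big(\langle P,\Phi\rangle+\langle\Xi,\Psi\rangle_{\rm HS}\big)ds.\tag{20}$$

The costs $\ell,\ell_T$ depend only on the first component. By (7), (15) and (17),

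$$|\mathcal J(\eta)|\le C\,\mathbb E\Big[\mathfrak R\sup_s\|\eta_1\|\Big]\le C\|\mathcal D\|_{L^{4/3}(\Omega)}.\tag{21}$$

Taking $\Phi=0$ and $\Psi=0$ proves the bound on $Dv$.

**Step 2: regularity of the adjoint pair.** As in [12], we estimate the adjoint by duality. Put

$$\mathcal E_s=\int_t^s\big(\|P_1\|_{H^2}^2+\|\mathsf L\Xi\|_{\rm HS}^2\big)dr,$$

where $P_1$ is the first component of $P$. For fixed $R,n$ this process is bounded. Choose

$$k=0,\qquad\Phi=(\mathcal E\Lambda^4P_1,0),\qquad\Psi=\mathcal E\,\mathsf L^2\Xi.$$

The right side of (20) equals $\frac12\mathbb E\mathcal E_T^2$, and $\mathcal D^2=\frac13\mathcal E_T^3$. So (21) gives $\mathbb E\mathcal E_T^2\le C(\mathbb E\mathcal E_T^2)^{3/4}$, that is,

$$\mathbb E\,\mathcal E_T^2\le C.\tag{22}$$

**Step 3: symmetry.** The block of $\Xi$ corresponding to $(W_1,W_2)$ is $N\mathsf g\mathsf L^{-1}$, where now

$$\mathsf g=\operatorname{diag}\big(\varepsilon,\ g(\vartheta_R(K\sigma))+\tfrac1n\big).$$

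In case (a), (15) gives $\mathsf g\ge1/(C\mathfrak R)$. Apply Lemma 7 on the range of $\Pi$, with $S=\Pi\mathsf g\Pi$ and $L=\mathsf L$. It gives $\|N\|_{\rm op}\le C\mathfrak R\|\mathsf L\Xi\|_{\rm HS}$.

In case (b), the map $k\mapsto(Nk)^\circ$ is the adjoint of $k\mapsto N(k^\circ)$, whose norm is at most $\varepsilon^{-1}\|\Xi\|_{\rm op}$.

In both cases,

$$\|(N_sk)^\circ\|\le C\mathfrak R\,\|\mathsf L\Xi_s\|_{\rm HS}\,\|k\|\qquad\text{for all }k\in L^2(D)^2.\tag{23}$$

**Step 4: the second variation with frozen control.** Let $X^r$ solve (10) from $x+rk$ with the same control process $U$, and put $j(r)=J_{R,n}(t,x+rk;U)$. By smooth dependence for finite-dimensional SDEs, $j$ is $C^2$.

The first variation $\eta$ solves (16) without forcing. The second variation $\eta^{(2)}$ solves (16) with zero initial value and

$$\Phi=D_x^2F[K\eta,K\eta],\qquad\Psi=D^2\Sigma[K\eta,K\eta].$$

By (5) and (15), these data satisfy $\mathcal D\le C\mathfrak R\sup_s\|\eta\|_4^2$. Also

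$$\int_t^T|D^2\ell[\eta,\eta]|\,ds+|D^2\ell_T[\eta_T,\eta_T]|\le C\sup_s\|\eta\|_4^2,$$

because the targets are bounded in $L^2$. Therefore (18) and (21) give

$$|j''(0)|\le C\,\mathbb E\sup_s\|\eta\|_4^2+|\mathcal J(\eta^{(2)})|\le C\|k\|_4^2.\tag{24}$$

**Step 5: the gain from reoptimizing.** Since $U_s=\mathsf u(z(s,X_s))$, (12) and (14) give

$$0\le j(r)-v(t,x+rk)\le\frac1{2\beta}\,\mathbb E\int_t^T\big\|\big(z(s,X^r_s)-z(s,X_s)\big)^\circ\big\|^2ds.$$

For fixed $R,n$, the map $z$ has a bounded continuous derivative in $\Pi x$. Dividing by $r^2$ and letting $r\to0$, we get

$$0\le j''(0)-D^2v(t,x)[k,k]\le\frac1\beta\,\mathbb E\int_t^T\|(Dz(s,X_s)\eta_s)^\circ\|^2ds.\tag{25}$$

Here

$$Dz\,\eta=\mathcal B(KX)N\eta-\big(\alpha h'(K\varphi)(K\eta_1)P_1,\ 0\big).$$

The operator $\mathcal B$ is diagonal and bounded, and $\|(K\eta_1)P_1\|\le C\|\eta\|_4\|P_1\|_{H^2}$. By (23), the right side of (25) is at most

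$$C\,\mathbb E\Big[\mathfrak R^2\,\mathcal E_T\,\sup_s\|\eta\|_4^2\Big]\le C\|k\|_4^2,$$

where we used Hölder's inequality, (7), (18) and (22). Together with (24), this proves the proposition. ∎

## 7. Proof of Theorem 1, parts 2–4

**Regularity of $V$.** Apply Proposition 8 with $\mathcal K$ a compact convex subset of $\mathcal O_M$. Polarization and integration along segments show that $V_{R,n}$ satisfies (2) on $\mathcal K$ for all large $n$, with a constant that depends only on $M$.

Let $x\in\mathcal O_M$ and $k\in\mathcal C$. For small $r>0$ and large $n$,

$$\Big|\langle DV_{R,n}(t,x),k\rangle-\frac{V_{R,n}(t,x+rk)-V_{R,n}(t,x)}r\Big|\le C_{M+1}\,r\,\|k\|_4^2.$$

The values converge by (11), and the gradients are bounded in $L^2$. Hence $DV_{R,n}(t,x)$ converges weakly to a limit $DV_R(t,x)$, and $V_R$ satisfies (2). The Lipschitz bound, applied on the closed convex hull of a convergent sequence, also shows that

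$$DV_{R,n}(t,x_n)\rightharpoonup DV_R(t,x)\quad\text{in }L^2\qquad\text{whenever }x_n\to x\in\mathcal O.\tag{26}$$

The constants do not depend on $R$. So the same argument gives $DV_R(t,x)\rightharpoonup DV(t,x)$, and $V$ satisfies (2). The map $DV$ is Borel, being an iterated weak limit of continuous maps. This proves part 2.

**A lower bound for the cost.** Let $\mathbf U(t,x)=\mathsf u(\mathcal B(x)DV(t,x))$ be the feedback in (3). By (2) and the inequality $\|fg\|_{4/3}\le\|f\|_4\|g\|$,

$$\|\mathbf U(t,x)-\mathbf U(t,x')\|_{4/3}\le C_M\|x-x'\|_4\qquad(x,x'\in\mathcal O_M).\tag{27}$$

For a control $U$ with state $X$ started from $x_0$, define its defect

$$\operatorname{def}(U)=\mathbb E\int_0^T\|U_s-\mathbf U(s,X_s)\|^2ds.$$

The function $\mathsf G(\cdot,U)$ is nonnegative, convex and continuous, hence weakly lower semicontinuous. In (14), let $n\to\infty$ along a subsequence on which the convergence in Lemma 5 is almost sure. By (26) and Fatou's lemma,

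$$J_R(0,x_0;U)\ge V_R(0,x_0)+\mathbb E\int_0^{\tau_R\wedge T}\mathsf G\big(\mathcal B(X_s)DV_R(s,X_s),U_s\big)\,ds.$$

Letting $R\to\infty$ in the same way and using (12), we obtain

$$J(0,x_0;U)\ge V(0,x_0)+\frac\beta2\operatorname{def}(U).\tag{28}$$

**Controls with small defect are close.** Let $U,U'$ be controls with states $X,X'$, and put $\delta=\operatorname{def}(U)+\operatorname{def}(U')$. For $M>\mathfrak r(x_0)$, let $\tau$ be the first time at which $\mathfrak r(X)$ or $\mathfrak r(X')$ reaches $M$, capped at $T$. By part 1, $\mathbb P(\tau<T)\le C/M$, uniformly in the controls.

Fix a large $p>4$. The controls are bounded, so (27) gives

$$\mathbb E\int_0^{t\wedge\tau}\|U-U'\|_{4/3}^p\,ds\le C_M\,\mathbb E\int_0^{t\wedge\tau}\|X-X'\|_4^p\,ds+C\delta.\tag{29}$$

Before $\tau$, all nonlinear functions in (1) are Lipschitz on the range of the states. By (4), $\|e^{-s\mathcal A}\|_{4/3\to4}\le Cs^{-3/4}$ and $\|\Delta e^{-s\Delta^2}\|_{4\to4}\le Cs^{-1/2}$. The mild formula, Hölder's inequality and Lemma 3 give

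$$\mathbb E\sup_{s\le t\wedge\tau}\|X-X'\|_4^p\le C_M\,\mathbb E\int_0^{t\wedge\tau}\big(\|X-X'\|_4^p+\|U-U'\|_{4/3}^p\big)ds.$$

By (29) and Gronwall's lemma, the left side is at most $C_M\delta$. Insert this in (29). Since the controls are bounded, $\|U-U'\|^2\le C\|U-U'\|_{4/3}$, and so

$$\mathbb E\int_0^T\|U-U'\|^2ds\le C_M\,\delta^{1/p}+\frac CM\qquad\text{for every }M>\mathfrak r(x_0).\tag{30}$$

The second constant $C$ does not depend on $M$.

**Conclusion.** By (28), the defects of any minimizing sequence tend to zero. By (30), the sequence is Cauchy in $L^2(\Omega\times Q)^2$, and its limit $U^*$ is a control.

Each $J_{R,n}$ is continuous in $U$ for this norm, because it is the cost of a finite-dimensional Lipschitz SDE. By (11), $J$ is continuous too. Hence $U^*$ is optimal.

By (28), every optimal control has defect zero. By (30), at most one control has defect zero. This proves uniqueness and part 4.

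Finally, the optimal controls of the approximate problems are adapted to $W$. By (11), a diagonal sequence of them is minimizing for $J$. Its limit $U^*$ is therefore adapted to $W$, which completes part 3. ∎

## 8. Proof of Theorem 2

The link between uniqueness for all targets and convexity is the idea behind the theory of Chebyshev sets; it is applied to control problems in [3]. We use its classical fixed-point form.

Without noise, an optimal deterministic control is also optimal among random controls. So it suffices to consider deterministic controls.

For small $T$, the mild formula shows that $0<\varphi<\frac12$ for every control. Thus $h(\varphi)=\frac12$, and the controls enter linearly. The set of controls is weakly compact in $L^2(Q)^2$. By parabolic smoothing, weakly convergent controls give uniformly convergent states. Hence optimal controls exist, and the set $\mathcal R$ of all trajectories $\varphi$ is compact in $C(\overline Q)$.

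**$\mathcal R$ is not convex.** Let $\sigma_*$ be the nutrient for $w=1$. It is constant in space, and every nutrient satisfies $\sigma\le\sigma_*$ by comparison. So every $\varphi\in\mathcal R$ satisfies

$$\mathcal L\varphi:=\partial_t\varphi+\Delta^2\varphi-\Delta\psi'(\varphi)\le f_*:=\tfrac12(\mathcal P\sigma_*-a).$$

Let $\varphi^1$ be the spatially constant trajectory for $w=1$ and $u=\frac12\mathbf 1_{[0,T/2]}$. Let $e$ be a nonconstant Neumann eigenfunction. For small $\delta>0$, the function $\varphi^2=\varphi^1+\delta te$ is a trajectory on $[0,T/2]$, with $w=1$ and $u=\frac12+O(\delta)$. Continue it to time $T$ with $w=1$ and $u=0$.

Put $\bar\varphi=\frac12(\varphi^1+\varphi^2)$ and $\xi=\frac12(\varphi^2-\varphi^1)$. On $(T/2,T)$ we have $\mathcal L\varphi^1=\mathcal L\varphi^2=f_*$, and therefore

$$\mathcal L\bar\varphi=f_*+3\Delta(\bar\varphi\xi^2).$$

Suppose that $\bar\varphi\in\mathcal R$. Then the Neumann Laplacian of $\bar\varphi\xi^2$ is nonpositive and has integral zero, so $\bar\varphi\xi^2$ is constant in space for $t>T/2$. By continuity, $\bar\varphi(T/2)e^2$ is constant. This is impossible, because $\bar\varphi>0$ and $e$ changes sign. Hence $\bar\varphi\notin\mathcal R$.

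**Uniqueness for all targets would force $\bar\varphi\in\mathcal R$.** Suppose that the optimal control is unique for every $\varphi_Q\in C(\overline Q)$. By compactness, the optimal trajectory $\mathcal T(\varphi_Q)$ then depends continuously on $\varphi_Q$.

For $\lambda>0$, apply Schauder's theorem to the map $\zeta\mapsto\mathcal T(\lambda(\bar\varphi-\zeta))$ on the closed convex hull of $\mathcal R$. It has a fixed point $\zeta_\lambda\in\mathcal R$. Uniformly over controls and targets,

$$J=\frac{\beta_1}2\|\varphi_Q\|_{L^2(Q)}^2-\beta_1\langle\varphi,\varphi_Q\rangle_{L^2(Q)}+O(1).$$

Comparing $\zeta_\lambda$ with $\varphi^i$ gives

$$\lambda\langle\varphi^i-\zeta_\lambda,\bar\varphi-\zeta_\lambda\rangle_{L^2(Q)}\le C,\qquad i=1,2.$$

Averaging over $i$, we obtain $\lambda\|\bar\varphi-\zeta_\lambda\|_{L^2(Q)}^2\le C$. Letting $\lambda\to\infty$ gives $\bar\varphi\in\mathcal R$, a contradiction. ∎

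In this example, choosing between two optimal controls by an independent coin toss at time $0$ gives a relaxed optimal control that is not adapted to $W$. Theorem 1 shows that arbitrarily weak noise satisfying (H1) and (H3) rules this out.
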